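# Optimal Inference for Extreme CoVaR without a Tail Dependence Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme value estimators of CoVaR are built on an expansion of the joint tail, and each is tied to a tail regime that must be identified first. We show that neither the expansion nor the regime is needed. Our only modelling assumption is a second-order regular variation bound on CoVaR as a function of its probability level, which we verify for a large class of copulas. Under this bound, we construct confidence intervals beyond the range of the data that have finite-sample coverage whatever the dependence structure. We find the minimax rate, which is the same under tail attraction, balance and repulsion, and an optimally adaptive estimator. When both probability levels are extreme and CoVaR moves into the loss tail, an exact pivot gives a single Gaussian limit under tail dependence and tail independence. In that case we also determine, including the constant, how tight a uniformly valid confidence bound can be at each smooth distribution.

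*Keywords:* adaptive estimation, conditional quantiles, copulas, honest confidence bounds, minimax rate, systemic risk

## 1 Introduction

Macroprudential policy is concerned with what happens to the financial system when one of its members is in distress. Such episodes are rare. Any measure of systemic risk therefore rests on extrapolation, and a supervisor needs to know how far it can be trusted.

A standard measure is the CoVaR of Adrian and Brunnermeier (2016). In the version of Girardi and Ergün (2013), studied here, $\mathrm{CoVaR}(q\mid p)$ is the $q$-quantile of the system return, given that the institution's return is below its $p$-quantile. A sample of size $n$ has about $npq$ observations in the relevant corner. With five years of daily data and $p=q=0.05$, that is three observations.

Earlier work extrapolates through a tail expansion $C(uw_1,uw_2)\approx u^\kappa a(w_1,w_2)$ of the copula. For $\kappa=1$, Nolde, Zhou and Zhou (2022) fit a parametric tail dependence function, and Zhong and Hou (2025) proceed nonparametrically. For $1<\kappa<2$, Wang, Liu and Li (2026) and Zhong (2026) give parametric and nonparametric counterparts. Li and Joe (2026a), the starting point of this paper, distinguish the regimes of tail attraction, balance and repulsion. They prove consistency of a minimum distance estimator when the regime is known and a parametric model for it is correct.

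All of these estimators depend on the regime. They also need the expansion to stay accurate far from the diagonal, which fails for the Gaussian and Gumbel copulas (Li and Joe, 2026a). We know of no confidence statement for extreme CoVaR that is valid across regimes, and of no lower bound on the attainable accuracy.

This paper supplies both, by extrapolating the curve $p\mapsto\mathrm{CoVaR}(q(p)\mid p)$ itself. For $q=p$ and second-order exponent $\rho$, the minimax error on the logarithmic scale is $n^{-\rho/(2\rho+2)}\log(1/p)$. It is attained by an interval whose coverage requires no further condition on the copula. Adapting to unknown $\rho$ costs exactly a factor $\log\log n$ in sample size. Parallel results hold for fixed $q$.

Our sharpest result, Theorem 5.3, rests on a pivot. If the curve is monotone, the joint tail events that define it are nested and have known probabilities. The level at which an observation first enters them therefore has a known law, for every copula. This leads to a confidence bound that is valid uniformly over all dependence structures. At each smooth distribution, suitable tuning brings it arbitrarily close to the best possible uniformly valid bound, even one designed for that distribution.

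Several ingredients have precedents:

- The slope of the curve is closely related to the extreme CoVaR index of Das and Fasen-Hartmann (2025).
- The pivot is a structure variable in the sense of Ledford and Tawn (1996) and Wadsworth and Tawn (2013), taken along an unknown curve instead of a given ray. Draisma et al. (2004) found that estimating the margins can be negligible under asymptotic independence.
- For a univariate tail index, the optimal rate is due to Hall and Welsh (1984), the optimal kernel to Csörgő, Deheuvels and Mason (1985), sharp risk bounds to Drees (2001), and the price of adaptation to Carpentier and Kim (2015). Sasaki and Wang (2022) give intervals that allow for worst-case bias.
- Our optimality criterion follows Donoho (1994) and Armstrong and Kolesár (2018).

Section 2 defines the CoVaR curve, and Section 3 relates it to the tail regimes. Section 4 gives the minimax theory. Section 5 treats asymptotic normality and the sharp constant, and Section 6 concludes. All proofs are in the supplementary material at the end.

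## 2 Basic definitions and properties of the CoVaR curve

Let $X$ and $X_S$ be the returns of an institution and of the system, with continuous margins $F_X,F_S$ and copula $C$. Put $U=F_X(X)$. Then $\mathrm{CoVaR}(q\mid p)=F_S^{\leftarrow}(v(q\mid p;C))$, where $v(q\mid p;C)=\inf\{v:C(p,v)\ge pq\}$. We move the two levels along a path
$$
q(p)=\lambda p^{m-1},\qquad t(p)=p\,q(p)=\lambda p^m,\qquad 0<p\le\bar p,
$$
where $\lambda>0$, $m\ge1$, $\bar p<1$ and $m\,q(\bar p)<1$. Fixed $q$ corresponds to $m=1$, and $q=p$ to $(m,\lambda)=(2,1)$.

On the *return scale* we put $Y=\operatorname{arsinh}X_S$, so that small absolute errors in either tail of $Y$ are relative errors for $X_S$. To describe $v(q\mid p;C)$ we use the *uniform scale* $Y=\operatorname{logit}F_S(X_S)$. The statistical results apply to any observed pair $(X,Y)$ whose law $P$ has continuous, unknown margins.

**Definition 2.1.** Let $F(p,y)=P(U\le p,\,Y\le y)$. The *CoVaR curve* is
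$$
c(p)=\inf\{y:F(p,y)\ge t(p)\},\qquad\text{so that}\qquad F(p,c(p))=t(p).
$$
Let $A$ be nondecreasing with $A(0^+)=0$. The class $\mathcal M(A)$ consists of all laws whose curve is locally absolutely continuous and satisfies, for some *index* $\beta\in\mathbb R$,
$$
|p\,c'(p)-\beta|\le A(p)\qquad\text{for almost all }p\le\bar p. \tag{1}
$$
For $A(p)=Mp^\rho$ with $M,\rho>0$, we write $\mathcal M_\rho$. The subclass with nondecreasing $c$ is $\mathcal M_\rho^\uparrow$.

Condition (1) is the usual von Mises condition on a quantile function, imposed on CoVaR. We use three regularity conditions to study accuracy. None of them is needed for coverage.

**(R)** There is $L\ge e/\bar p$ such that, for $p\le1/L$, $|x|\le 1/L$ and $0<|h|\le1/L$,
$$
\frac1L\le\frac1h\log\frac{F(p,c(p)+h)}{t(p)}\le L,\qquad
\Bigl|\log\frac{F(pe^x,c(p)+h)}{F(p,c(p)+h)}\Bigr|\le L|x|.
$$

**(S)** There is $\sigma\in(0,\infty)$ such that $h^{-1}\log\{F(p,c(p)+h)/t(p)\}\to1/\sigma$ as $(p,h)\to(0,0)$.

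**(D)** On $(-\infty,\log\bar p]\times\mathbb R$, the pair $(\log U,Y)$ has a positive density whose logarithm has bounded continuous first and second derivatives.

**Proposition 2.2.**

(a) *Pivot.* Let $c$ be continuous and nondecreasing, and put $T=\inf\{p\le\bar p:U\le p,\ Y\le c(p)\}$, with $\inf\emptyset=\infty$. Then $P(T\le p)=t(p)$ for $p\le\bar p$.

(b) *Positive dependence.* Suppose that $F(p,y)/p$ is nonincreasing in $p$ for each $y$. Then $c$ is nondecreasing. If also $m>1$ and $P\in\mathcal M(A)$ with $\beta>0$, then (R) holds, and under (S),
$$
\beta\le m\sigma\le \beta\, m/(m-1).
$$

## 3 Tail regimes of the CoVaR curve

Condition (1) need not be checked family by family. It follows from definability in an o-minimal expansion of the real field. We use three known facts.

1. Definable functions are closed under algebraic operations, composition, generalized inversion and differentiation. A definable function of one variable is $C^1$ near $0^+$ and has a limit in $[-\infty,\infty]$ there (van den Dries, 1998).
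2. Real powers and analytic functions restricted to compact boxes generate an o-minimal structure $\mathbb R_{\rm an}^{\mathbb R}$. In it, a definable function either vanishes near $0^+$ or is asymptotic there to a nonzero multiple of a power (Miller, 1994a,b).
3. The Pfaffian functions generate an o-minimal structure (Wilkie, 1999). They include $\exp$ and the univariate and bivariate normal distribution functions.

**Theorem 3.1.** Suppose that $p\mapsto p^m$ is definable in an o-minimal structure. Suppose the same of the restriction of $C$ to a rectangle $[0,\bar p]\times[0,\bar v]$ that contains $(p,v(q(p)\mid p;C))$ for small $p$. On the return scale, assume also that $F_S$ is definable and has a finite absolute moment of some positive order. Then, for $\bar p$ small enough:

(i) $P\in\mathcal M(A)$ for some $A$.

(ii) If the structure is $\mathbb R_{\rm an}^{\mathbb R}$, then $p\,c'(p)=\beta+\{\mu+o(1)\}p^\rho$ for some $\rho>0$ and $\mu\in\mathbb R$. In particular, $P\in\mathcal M_\rho$ for some $M$.

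Part (ii) covers the Clayton, 2-reflected Clayton, reflected Gumbel, reflected integrated positive stable (IPS), Frank and Student $t$ copulas, with Student $t$ margins for example. Part (i) adds the Gaussian and Gumbel copulas. Direct differentiation shows that the Clayton, Frank and $t$ copulas also satisfy (D), on the uniform scale or with $t$ margins.

In $\mathcal M_\rho$ we have $c(p)=a+\beta\log p+O(p^\rho)$. On the uniform scale, $v(q(p)\mid p;C)$ therefore tends to $0$, to an interior point, or to $1$, according as $\beta$ is positive, zero or negative. For fixed $q$ these are the attraction, balance and repulsion regimes of Li and Joe (2026a). The regime is thus the sign of a slope, and a slope can be estimated without knowing its sign.

| Copula | $\kappa$ | $\beta$, fixed $q$ | $\beta$, $q=p$ | $\sigma$, $q=p$ |
|---|---|---|---|---|
| Clayton, reflected Gumbel | $1$ | $1$ | $2$ | $1$ |
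| Student $t$ | $1$ | $1$ for small $q$, $-1$ for large $q$ | $2$ | $1$ |
| Reflected IPS, $\theta>1$ | $1+1/\theta$ | $0$ | $2-1/\theta$ | $1$ |
| Gumbel, $\theta>1$ | $2^{1/\theta}$ | $0$, with logarithmic $A$ | $(2^\theta-1)^{1/\theta}$ | $(2/\beta)^{\theta-1}$ |
| Frank | $2$ | $0$ | $1$ | $1$ |
| 2-reflected Clayton, $\theta<1$ | $2+\theta$ | $-1$ | $1-\theta$ | $1$ |
| 2-reflected Clayton, $\theta>1$ | $2+\theta$ | $-1$ | $1/\theta-1$ | $1/\theta$ |

*Table 1. Tail order, index and noise level on the uniform scale. Compare the expansions of $v$ in Li and Joe (2026a,b).*

## 4 Estimation of CoVaR and its minimax properties

### 4.1 Empirical CoVaR and distribution-free intervals

Let $(X_i,Y_i)$, $i\le n$, be independent with law $P$, and let $R_i$ be the rank of $X_i$. The empirical CoVaR, used also by Zhong and Hou (2025), is
$$
\widehat c(p)=\inf\{y:\widehat F(p,y)\ge t(p)\},\qquad
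\widehat F(p,y)=\frac1n\sum_{i=1}^n\mathbf 1\{R_i\le np,\ Y_i\le y\}.
$$
For $z\ge1$, put $\delta=z/\sqrt{nt(p)}$ and $p^\pm=p\pm z\sqrt{p/n}$. When $\delta\le1/2$, define
$$
I(p,z)=\bigl\{y:\ \widehat F(p^+,y)\ge(1-\delta)t(p),\ \ \widehat F(p^-,y)\le(1+\delta)t(p)\bigr\}.
$$
This is an interval. It grows with $z$, and it contains $\widehat c(p)$ whenever the latter is finite.

**Proposition 4.1.**

(i) For every $P$, we have $c(p)\in I(p,z)$ with probability at least $1-4e^{-z^2/3}$.

(ii) Assume (R), and let $C_1=L(4L+3)$. There is $\delta_0(L)>0$ such that, if $p\le1/L$ and $\delta\le\delta_0(L)$, then with probability at least $1-14e^{-z^2/24}$,
$$
\{y:|y-c(p)|\le\delta/(4L)\}\subset I(p,z)\subset\{y:|y-c(p)|\le C_1\delta\}.
$$

### 4.2 Extrapolation in an unknown tail regime

For the class $\mathcal M_\rho$, let $p_1=n^{-1/(2\rho+m)}$. For $p\le p_1$, put $w=\log_2(p_1/p)$ and $B=(M/\rho)\,p_1^\rho(1+2^\rho w)$. Our confidence interval is the Minkowski sum
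$$
\mathcal I_n(p)=(1+w)\,I(p_1,z)-w\,I(2p_1,z)+[-B,B].
$$

We also define an estimator that uses none of $\beta,\rho,M,L$, by a variant of the method of Lepski (1990). Let $z_n=7\sqrt{\log\log n}$ and $j_0=\lceil2\log_2z_n\rceil$, and define levels $u_j\le\bar p$ by $nt(u_j)=4^j$. Find the largest $J$ for which some line $a+b\log p$ passes through $I(u_j,z_n)$ at $p=u_j$, for every $j_0\le j\le J$. Let $\widetilde c_n$ be such a line.

The target level $p^*=p_n^*$ is any sequence with $0<p^*\le n^{-1/m}$. The expected number of observations in the target corner is then bounded, and it may tend to zero arbitrarily fast. Put
$$
r_n(\rho)=n^{-\frac{\rho}{2\rho+m}}\log\frac1{p^*},\qquad
r_n^*(\rho)=\Bigl(\frac{\log\log n}{n}\Bigr)^{\frac{\rho}{2\rho+m}}\log\frac1{p^*}.
$$
Let $\mathcal M_{\rho,L}$ be the set of laws in $\mathcal M_\rho$ that satisfy (R) with constant $L$.

**Theorem 4.2.** Let $m\ge1$ and fix $z\ge1$.

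(i) Suppose $2p_1\le\bar p$ and $nt(p_1)\ge4z^2$. Then, for every $P\in\mathcal M_\rho$,
$$
P^n\{c(p)\in\mathcal I_n(p)\text{ for all }p\le p_1\}\ge1-8e^{-z^2/3}.
$$

(ii) Uniformly over $\mathcal M_{\rho,L}$, all points of $\mathcal I_n(p^*)$ are within $O_P(r_n(\rho))$ of $c(p^*)$.

(iii) For all $\rho,M,L$ there is a constant $C_2$ such that
$$
\sup_{P\in\mathcal M_{\rho,L}}P^n\{|\widetilde c_n(p^*)-c(p^*)|>C_2\,r_n^*(\rho)\}\to0.
$$

Neither rate can be improved, however small the fixed interval in which the index is known to lie.

**Theorem 4.3.** Let $\mathcal P_\rho$ be the set of laws in $\mathcal M_{\rho,L}$ with index in a given nonempty open interval, where $L$ is large enough. Let $\rho>0$ and $0<\rho_-<\rho_+$. There is $C_3>0$ such that, with infima over all estimators $\check c$,
$$
\liminf_n\ \inf_{\check c}\ \sup_{P\in\mathcal P_\rho}P^n\{|\check c-c(p^*)|\ge C_3\,r_n(\rho)\}\ge\tfrac14,
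$$
$$
\liminf_n\ \inf_{\check c}\ \sup_{\rho'\in[\rho_-,\rho_+]}\ \sup_{P\in\mathcal P_{\rho'}}P^n\{|\check c-c(p^*)|\ge C_3\,r_n^*(\rho')\}\ge\tfrac14 .
$$

## 5 Efficient inference for extreme-level $q$

We now take $m>1$ and consider nondecreasing curves. For $q=p$, this includes every row of Table 1 except the last, and every law that is positively dependent in the sense of Proposition 2.2(b).

### 5.1 A common Gaussian limit

Let $k\to\infty$ with $k/n\to0$. Define $p_n$ by $nt(p_n)=k$, and put
$$
p_n(s)=p_ns^{1/m},\qquad \ell_n=\log(p_n/p^*),\qquad
Z_n(s,y)=\sqrt k\,\Bigl\{\frac nk\widehat F(p_n(s),y)-s\Bigr\}.
$$
Note that $\ell_n\to\infty$. With $T_i$ the pivot of the $i$th observation, let
$$
W_n(s)=\sqrt k\,\bigl[k^{-1}\#\{i:T_i\le p_n(s)\}-s\bigr].
$$
By Proposition 2.2(a), $W_n$ is the tail empirical process of a uniform sample. Its law does not depend on $P$, and it converges weakly on compact intervals to a Brownian motion $W$ (de Haan and Ferreira, 2006).

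**Proposition 5.1.** Fix $\tau\in(0,1)$. The following expansions are uniform in $s\in[\tau,1]$.

(i) Uniformly over all laws with a continuous nondecreasing curve,
$$
Z_n(s,c(p_n(s)))=W_n(s)+o_P(1).
$$

(ii) If $P\in\mathcal M(A)$ has $\beta>0$ and satisfies (S), then, uniformly for bounded $h$,
$$
Z_n\bigl(s,\,c(p_n(s))+h/\sqrt k\bigr)=W_n(s)+sh/\sigma+o_P(1).
$$

A *kernel* is a Lipschitz probability density $K$, with compact support in $(0,1)$, such that $sK(s)$ is nondecreasing up to a point $s_0$ and nonincreasing after it. Write $V(s)=\{sK(s)\}'$ and $\|K\|^2=\int K^2$. In analogy with Hill (1975) and Weissman (1978), define
$$
\widehat\beta=-m\int_0^1\widehat c(p_n(s))\,V(s)\,ds,\qquad
\widehat c_n^{\,*}=\widehat c(p_n)-\widehat\beta\,\ell_n .
$$
Define $\widehat\sigma$ by $1/\widehat\sigma=Z_n(1,\widehat c(p_n)+k^{-1/2})-Z_n(1,\widehat c(p_n))$.

**Theorem 5.2.** Let $P\in\mathcal M(A)$ have $\beta>0$ and satisfy (S), and let $\sqrt k\,A(p_n)\to0$. Then $\widehat\sigma\to\sigma$ in probability, and
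$$
\frac{\sqrt k}{\ell_n}\{\widehat c_n^{\,*}-c(p^*)\}\ \xrightarrow{d}\ N\bigl(0,\ m^2\sigma^2\|K\|^2\bigr).
$$
On the return scale, if also $\ell_n=o(\sqrt k)$, the same limit holds with the relative error of $\sinh\widehat c_n^{\,*}$ as an estimator of CoVaR in place of $\widehat c_n^{\,*}-c(p^*)$.

The copula enters the limit only through $\sigma$. For a comonotone pair, CoVaR is a Value-at-Risk at level $t(p)$, and $m\sigma=\beta$. For $q=p$, Proposition 2.2(b) shows that under positive dependence the standard deviation is at most twice that of this univariate problem with the same index.

### 5.2 The sharp constant for confidence bounds

Since losses are negative returns, prudence calls for a lower bound on $c(p^*)$. Fix $0<\alpha<\gamma<1$. A sequence of statistics $\underline c_n$ is *honest* if
$$
\liminf_n\ \inf_{P\in\mathcal M_\rho^\uparrow}P^n\{\underline c_n\le c(p^*)\}\ge1-\alpha .
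$$
Its *excess* $\mathrm{ex}(\underline c_n;P)$ is the $\gamma$-quantile of $c(p^*)-\underline c_n$ under $P^n$.

We obtain a bound by inverting the pivot. Let $\Phi$ be the standard normal distribution function. Choose a kernel and $\alpha_0\in(0,\alpha)$, and put $p_0=p_n(s_0)$. Define
$$
S_n(f)=\int_0^1Z_n\bigl(s,f(p_n(s))\bigr)\frac{V(s)}s\,ds,\qquad
f_{a,b}(p)=a+b\log\frac p{p_0}-\frac M\rho(p^\rho-p_0^\rho),
$$
$$
\mathcal A_n=\{a:|Z_n(s_0,a)|\le\Phi^{-1}(1-\alpha_0/2)\},
$$
$$
\bar\beta=\sup\{b:\ S_n(f_{a,b})\ge\Phi^{-1}(\alpha-\alpha_0)\|K\|\ \text{ for some }a\in\mathcal A_n\}.
$$
The bound, which needs no variance estimate, is
$$
\underline c_n^{K}=\inf\mathcal A_n-\bar\beta\log(p_0/p^*)-Mp_0^\rho/\rho .
$$

We assess it at laws $P\in\mathcal M_\rho^\uparrow$ that have $\beta>0$, satisfy (S), and obey
$$
p\,c'(p)=\beta+\{\mu+o(1)\}p^\rho,\qquad \sup_{p\le\bar p}\ p^{-\rho}|p\,c'(p)-\beta|<M. \tag{2}
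$$
Theorem 3.1(ii) gives (2) whenever $M>|\mu|$ and $\bar p$ is small. For such a law, put $d=\Phi^{-1}(\gamma)-\Phi^{-1}(\alpha)$ and
$$
p_n=\left\{\frac{m^2\sigma^2d^2\,(m+\rho)(m+2\rho)}{2\rho^2(M+\mu)^2\,\lambda n}\right\}^{1/(2\rho+m)},\qquad
\epsilon_n=(M+\mu)\,p_n^\rho . \tag{3}
$$

**Theorem 5.3.** Let $m>1$.

(i) For every kernel, every $\alpha_0$, and every $k\to\infty$ with $k/n\to0$, the bound $\underline c_n^K$ is honest.

(ii) For each $\eta>0$ there are $K$ and $\alpha_0$ such that, at every $P$ as above, the choice (3) gives
$$
\limsup_n\frac{\mathrm{ex}(\underline c_n^K;P)}{\epsilon_n\ell_n}\le1+\eta .
$$

(iii) If $P$ also satisfies (D), then, with $p_n$ given by (3), every honest sequence has
$$
\liminf_n\frac{\mathrm{ex}(\underline c_n;P)}{\epsilon_n\ell_n}\ge1 .
$$

Thus $\epsilon_n\ell_n$ is the exact asymptotic margin of safety required at $P$. Part (iii) concerns each individual law, not merely a least favourable one. The best $k$ depends on $P$ only through $(\sigma,\mu)$. By (i), a wrong choice of these two numbers affects tightness but not coverage.

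### 5.3 CoVaR in the Copula-AR-GARCH model

Suppose the returns on day $i$ are $a_{ij}+b_{ij}Z_{ij}$, $j=1,2$. Here the means $a_{ij}$ and volatilities $b_{ij}$ are predictable, and the innovation pairs are identically distributed and independent of the past. Take $(X_i,Y_i)=(Z_{i1},\operatorname{arsinh}Z_{i2})$. The dynamic CoVaR is then $a_{i2}+b_{i2}\sinh c(p)$.

**Corollary 5.4.** Suppose that $x\mapsto\log F_X(\sinh x)$ is Lipschitz, as it is for $t$ innovations. Suppose also that the fitted filter satisfies
$$
\max_{i,j}\bigl\{|\widehat a_{ij}-a_{ij}|/b_{ij}+|\widehat b_{ij}/b_{ij}-1|\bigr\}=o_P(k^{-1/2}).
$$
Then Proposition 5.1(ii), Theorem 5.2 and Theorem 5.3(ii) remain true when residuals replace innovations.

## 6 Discussion

Inference for extreme CoVaR does not require a choice between tail dependence and tail independence, or a model for either. A bound on the curvature of one function of one variable is enough for valid confidence statements. It also determines the attainable accuracy.

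The results have limits. Confidence statements require $M$ and $\rho$ as inputs, as they do for a univariate quantile. The sharp constant is established for $m>1$ and $\beta>0$, and in the other cases we obtain the sharp rate only. Curves with logarithmic second-order terms fall under Theorem 5.2, but not under the power-rate results. Finally, optimality is relative to the classes defined here, and a correctly specified smaller model can allow faster rates.

## Supplementary material: proofs

Write $F_n(u,y)=n^{-1}\#\{i:U_i\le u,\ Y_i\le y\}$ and $N(u)=\#\{i:U_i\le u\}$. The symbol $\lesssim$ denotes inequality up to a constant factor.

### A. Proofs for Sections 2 and 3

**Proof of Proposition 2.2.** (a) By continuity and monotonicity of $c$, we have $\{T\le p\}=\{U\le p,\ Y\le c(p)\}$.

(b) For $p<p'$, we have $F(p,c(p'))\ge(p/p')\,t(p')\ge t(p)$. Hence $c(p)\le c(p')$.

For any $p'\ne p$, the number $F(p,c(p'))$ lies between $t(p')$ and $(p/p')\,t(p')$. Therefore
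$$
m-1\le\frac{\log\{F(p,c(p'))/t(p)\}}{\log(p'/p)}\le m .
$$
Also $\{c(p')-c(p)\}/\log(p'/p)\to\beta$ as $p,p'\to0$. Taking $h=c(p')-c(p)$ gives the first part of (R) and the bounds on $\sigma$. The second part holds because $\log F(e^x,y)$ is 1-Lipschitz in $x$. ∎

**Proof of Theorem 3.1.** The function $v(p)=v(q(p)\mid p;C)$ is definable, and on the return scale so is $F_S^\leftarrow(v(p))$. The derivatives of logit and arsinh are semialgebraic. Hence $c$ is $C^1$ near $0$, and $p\,c'(p)$ is definable there. It has a limit $\beta\in[-\infty,\infty]$.

The Fréchet bounds give $t(p)\le v(p)\le1-p\{1-q(p)\}$. Together with Markov's inequality on the return scale, this yields $c(p)=O(\log(1/p))$. So $\beta$ is finite, and (i) holds with $A(p)=\sup_{u\le p}|u\,c'(u)-\beta|$. For (ii), apply fact 2 to $p\,c'(p)-\beta$. ∎

**Definability of the examples.** The Clayton copula and its reflections are built from powers. The Frank copula is analytic on the closed square.

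On $[0,\bar v]^2$ with $\bar v<1$, the reflected Gumbel and reflected IPS copulas are built from powers, restricted analytic functions and inverses. For the latter, note that the Gamma$(\theta)$ distribution function is $x^\theta$ times an entire function. For both families, $v(p)$ stays away from $1$.

For the bivariate $t_\nu$ law, let $y\ge1$ and $|x|\le y$. Conditioning on the second coordinate gives
$$
P(X\le x,\ X_S\le-y)=y^{-\nu}\int_0^1w^{\nu-1}\,\Psi(w/y,\ wx/y)\,dw,
$$
with $\Psi$ analytic on $\mathbb R^2$. The integral is a restricted analytic function of $(1/y,x/y)$. The margins and the other three sectors are treated in the same way, and the distribution function is analytic on $[-1,1]^2$.

The Gaussian and Gumbel copulas are definable by facts 1 and 3.

### B. Proofs for Section 4

We use Chernoff's bound: a binomial variable with mean $\nu$ differs from $\nu$ by more than $x\nu$, for $0<x\le1$, with probability at most $2e^{-x^2\nu/3}$. We also use the implications
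$$
N(u)\le nu'\ \Rightarrow\ F_n(u,\cdot)\le\widehat F(u',\cdot),\qquad
N(u)\ge nu'\ \Rightarrow\ F_n(u,\cdot)\ge\widehat F(u',\cdot). \tag{4}
$$

**Proof of Proposition 4.1.** Write $t=t(p)$ and $c=c(p)$.

(i) The counts $N(p)$ and $nF_n(p,c)$ are binomial with means $np$ and $nt$. With probability at least $1-4e^{-z^2/3}$, both $np^-\le N(p)\le np^+$ and $|F_n(p,c)-t|\le\delta t$. Now apply (4).

(ii) Consider the six counts
$$
N((1\pm2\delta)p),\qquad nF_n\bigl(p,\ c\pm\delta/(4L)\bigr),\qquad nF_n\bigl((1\mp2\delta)p,\ c\pm C_1\delta\bigr).
$$
By (R), each has mean at least $nt/2$ when $\delta_0$ is small. With probability at least $1-14e^{-z^2/24}$, all six are within a factor $1\pm\delta/2$ of their means, and $np^-\le N(p)\le np^+$. Since $|p^\pm-p|\le\delta p$, (4) then gives
$$
F_n((1-2\delta)p,\cdot)\le\widehat F(p^-,\cdot)\le F_n(p,\cdot)\le\widehat F(p^+,\cdot)\le F_n((1+2\delta)p,\cdot).
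$$

If $|y-c|\le\delta/(4L)$, then (R) places $F_n(p,y)/t$ between $(1-\delta/2)e^{-\delta/4}\ge1-\delta$ and $(1+\delta/2)e^{\delta/4}\le1+\delta$. This proves the first inclusion.

Since $|\log(1\pm2\delta)|\le4\delta$ and $C_1/L-4L=3$, (R) also gives
$$
\widehat F(p^-,c+C_1\delta)\ge(1-\delta/2)e^{3\delta}t>(1+\delta)t,
$$
$$
\widehat F(p^+,c-C_1\delta)\le(1+\delta/2)e^{-3\delta}t<(1-\delta)t .
$$
Monotonicity in $y$ proves the second inclusion. ∎

**Proof of Theorem 4.2.** (i) Integrate (1) over $[p,p_1]$ and over $[p_1,2p_1]$. The terms in $\beta$ cancel, leaving
$$
|c(p)-(1+w)c(p_1)+w\,c(2p_1)|\le B .
$$
Apply Proposition 4.1(i) at $p_1$ and $2p_1$.

(ii) At these two levels, $\{nt(\cdot)\}^{-1/2}\asymp p_1^\rho$. Since $I(p,z)$ grows with $z$, Proposition 4.1(ii) with a large fixed value of $z$ shows that both intervals are within $O_P(p_1^\rho)$ of the curve. The claim follows from the last display and $1+w\lesssim\log(1/p^*)$.

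(iii) Let $\delta_j=z_n2^{-j}$, which is at most $1/z_n$ for $j\ge j_0$. There are $O(\log n)$ levels, and $e^{-z_n^2/24}\le(\log n)^{-2}$. With probability tending to one uniformly, the inclusions of Proposition 4.1(ii) therefore hold at every $u_j\le1/L$ with $j\ge j_0$.

By (1), there is a line $c_0(p)=a+\beta\log p$ with $|c(p)-c_0(p)|\le Mp^\rho/\rho$. Let $j^*$ be the largest $j$ with $Mu_j^\rho/\rho\le\delta_j/(4L)$. Then
$$
u_{j^*}\asymp(z_n^2/n)^{1/(2\rho+m)},\qquad \delta_{j^*}\asymp u_{j^*}^\rho .
$$
For large $n$, we have $j^*>j_0$ and $p^*\le u_{j^*}\le1/L$.

By the first inclusion, $c_0$ passes through all the intervals up to $j^*$, so $J\ge j^*$. By the second, $|\widetilde c_n-c_0|\lesssim\delta_{j^*}$ at $u_{j^*}$ and at $u_{j^*-1}$. Both functions are linear in $\log p$, so
$$
|\widetilde c_n(p^*)-c(p^*)|\lesssim\delta_{j^*}\{1+\log(u_{j^*}/p^*)\}\lesssim r_n^*(\rho).\qquad∎
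$$

The lower bounds use the fact that every curve of bounded logarithmic slope is a CoVaR curve.

**Lemma B.1.** Fix $B>0$. To each locally absolutely continuous $f$ on $(0,\bar p]$ with $f(\bar p)=0$ and $|pf'(p)|\le B$, one can assign a law $P_f$ with curve $f$. These laws satisfy (R) with a common $L$, and their Kullback–Leibler divergences satisfy
$$
\mathrm{KL}(P_f,P_g)\lesssim\int_0^{\bar p}\{(f-g)^2+p^2(f'-g')^2\}\,dt(p).
$$

*Proof.* Let $a=m/(2B)$, $b=1/t'(\bar p)>1$, and $\Gamma(x)=b/\{1+(b-1)e^{-ax}\}$. Then $\Gamma(0)=1$, $|\Gamma''|\le a\Gamma'$, and $\Gamma''/\Gamma'$ is Lipschitz.

Let $X=U$ be uniform. Given $U=u\le\bar p$, with probability $b\,t'(u)\le1$, draw $Y$ from the density
$$
b^{-1}\bigl\{\Gamma'(y-f(u))-m^{-1}uf'(u)\,\Gamma''(y-f(u))\bigr\}. \tag{5}
$$
This is a density, because the second term integrates to zero and is at most half of the first in absolute value. In all other cases, let $Y-1-B\log(1/u)$ be uniform on $[0,1]$.

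Integration over $u\le p$ gives
$$
F(p,y)=t(p)\,\Gamma(y-f(p))\qquad\text{for }y\le1+B\log(1/p).
$$
Since $f(p)\le B\log(1/p)$, the curve is $f$, and (R) holds for a large $L$ that does not depend on $f$.

The logarithm of (5) is Lipschitz in $(f(u),uf'(u))$, uniformly in $y$. By Hoeffding's lemma, two densities whose log-ratio is bounded by $x$ have divergence at most $x^2/2$. Apply this given $U=u$, and integrate against $b\,t'(u)\,du$. ∎

**Proof of Theorem 4.3.** Take $\beta_0$ in the given interval and $B=|\beta_0|+1$. Define
$$
f_0(p)=\beta_0\log(p/\bar p),\qquad f_{u,\rho}(p)=f_0(p)+Mu^\rho\min\{\log(p/u),0\}.
$$
The second curve satisfies (1) with index $\beta_0+Mu^\rho$. Indeed, the left side of (1) is $0$ for $p<u$, and is $Mu^\rho\le Mp^\rho$ for $p>u$. For small $u$, Lemma B.1 gives two laws in $\mathcal P_\rho$ with
$$
\mathrm{KL}(P_{f_{u,\rho}}^n,P_{f_0}^n)\lesssim nu^{2\rho+m},\qquad
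\Delta:=f_0(p^*)-f_{u,\rho}(p^*)=Mu^\rho\log(u/p^*),
$$
provided $u\ge p^*$.

For the first claim, take $u^{2\rho+m}=\theta/n$ with $\theta$ small. By Pinsker's inequality, the total variation distance is at most $1/2$. Since $p^*\le n^{-1/m}$, we have $\log(u/p^*)\asymp\log(1/p^*)$, so $\Delta\asymp r_n(\rho)$. Under one of the two laws, any estimator errs by at least $\Delta/2$ with probability at least $1/4$.

For the second claim, take $u^{2\rho'+m}=\theta\log\log n/n$ for each $\rho'\in[\rho_-,\rho_+]$. Then $\Delta\asymp r_n^*(\rho')$ uniformly in $\rho'$. We can therefore choose $N\asymp\log n$ values of $\rho'$ whose successive shifts $\Delta$ differ by a factor of at least 3. The intervals of radius $\Delta/3$ around the corresponding targets are disjoint. By Fano's inequality, any estimator misses its interval under one of these laws with probability at least
$$
1-\frac{O(\theta\log\log n)+\log2}{\log N}.
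$$
This exceeds $1/4$ for small $\theta$ and large $n$. ∎

### C. Proofs for Section 5: limits and upper bounds

**Proof of Proposition 5.1.** The uniform order statistics satisfy $U_{\lfloor nu\rfloor:n}/u=1+O_P((np_n)^{-1/2})$, uniformly for $u\in[p_n(\tau),p_n]$ (de Haan and Ferreira, 2006, Section 2.4). Since $m>1$, we have $np_n/k=1/q(p_n)\to\infty$. Hence there is $\eta_n=o(k^{-1/2})$ such that
$$
F_n(p_n(se^{-\eta_n}),y)\le\widehat F(p_n(s),y)\le F_n(p_n(se^{\eta_n}),y)\qquad\text{for all }s\in[\tau,1],\ y\in\mathbb R, \tag{6}
$$
on an event whose probability tends to one and does not depend on $P$.

(i) Take $y=c(p_n(s))$. It lies between the two values $c(p_n(se^{\pm\eta_n}))$. By (6), $Z_n(s,y)$ therefore lies between the two values
$$
W_n(se^{\pm\eta_n})+\sqrt k\,s\,(e^{\pm\eta_n}-1).
$$
Both equal $W_n(s)+o_P(1)$, by asymptotic equicontinuity of $W_n$, whose law does not depend on $P$.

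(ii) Since $\beta>0$, the curve is increasing near $0$. Put
$$
N_n(s,h)=nF_n\bigl(p_n(s),\ c(p_n(s))+h/\sqrt k\bigr).
$$
This is nondecreasing in both arguments, and $N_n(s,0)=ks+\sqrt k\,W_n(s)$.

Fix a compact rectangle in $(0,\infty)\times\mathbb R$. By (S), $|N_n(s,h)-N_n(s,0)|$ is binomial with mean $\sqrt k\{s|h|/\sigma+o(1)\}$, uniformly on the rectangle. By Bernstein's inequality, it differs from its mean by more than $k^{1/3}$ with probability at most $2\exp(-\text{const}\cdot k^{1/6})$. Take a union bound over a grid of mesh $1/k$, and use monotonicity and the equicontinuity of $W_n$ between grid points. This gives, uniformly on the rectangle,
$$
N_n(s,h)=ks+\sqrt k\,\{W_n(s)+sh/\sigma+o_P(1)\}.
$$
Replacing $s$ by $se^{\pm\eta_n}$ changes $c(p_n(s))$ by $o(k^{-1/2})$, because $pc'(p)$ is bounded. So (6) transfers the expansion to $\widehat F$. ∎

Integration by parts gives, for locally absolutely continuous $f$,
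$$
-m\int f(p_n(s))\,V(s)\,ds=\int K(s)\,p_n(s)f'(p_n(s))\,ds. \tag{7}
$$
Moreover,
$$
\zeta_n:=\int W_n(s)\frac{V(s)}s\,ds\ \xrightarrow{d}\ -\int sK(s)\,d\{W(s)/s\}\sim N(0,\|K\|^2),
$$
since $W(s)/s$ has independent increments with variance $ds/s^2$.

**Proof of Theorem 5.2.** We have $\widehat c(p_n(s))\le y$ if and only if $Z_n(s,y)\ge0$. Proposition 5.1(ii) therefore gives, uniformly on $[\tau,1]$,
$$
\sqrt k\,\{\widehat c(p_n(s))-c(p_n(s))\}=-\sigma W_n(s)/s+o_P(1).
$$
Applying that proposition again at $s=1$ gives $\widehat\sigma\to\sigma$. By (7) and (1), $\sqrt k(\widehat\beta-\beta)=m\sigma\zeta_n+o_P(1)$. By (1) again,
$$
\widehat c_n^{\,*}-c(p^*)=-(\widehat\beta-\beta)\ell_n+O_P(k^{-1/2})+O(A(p_n)\ell_n).
$$
Since $\ell_n\to\infty$, this proves the limit. The last claim follows because $\sinh(c+x)/\sinh c-1\sim-x$ as $c\to-\infty$ and $x\to0$. ∎

**Proof of Theorem 5.3(i).** Let $P\in\mathcal M_\rho^\uparrow$ and $a_0=c(p_0)$. By Proposition 5.1(i), the events
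$$
a_0\in\mathcal A_n,\qquad S_n(c)\ge\Phi^{-1}(\alpha-\alpha_0)\|K\|
$$
hold together with probability at least $1-\alpha-o(1)$, uniformly in $P$.

By (1), $c-f_{a_0,\beta}$ is nondecreasing, and it vanishes at $p_0$. So $f_{a_0,\beta}\ge c$ at $p_n(s)$ for $s<s_0$, where $V\ge0$. Both inequalities are reversed for $s>s_0$. As $Z_n(s,\cdot)$ is nondecreasing, it follows that $S_n(f_{a_0,\beta})\ge S_n(c)$.

On the two events, therefore, $\bar\beta\ge\beta$, and
$$
\underline c_n^K\le a_0-\beta\log(p_0/p^*)-Mp_0^\rho/\rho\le c(p^*).\qquad∎
$$

For the remaining parts, put
$$
r=\rho/m,\qquad \omega^2=\int_0^1(1-s^r)^2\,ds=\frac{2r^2}{(1+r)(1+2r)} .
$$
The choice (3) is equivalent to
$$
\omega\,\epsilon_n\sqrt k=m\sigma d. \tag{8}
$$

**Proof of Theorem 5.3(ii).** For large $n$, the set $\mathcal A_n$ contains $\widehat c(p_0)$. By Proposition 5.1(ii) and monotonicity, it lies within $O_P(k^{-1/2})$ of $c(p_0)$.

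Let $b=\beta+O(k^{-1/2})$. By (8), $\sqrt k\,(f_{a,b}-c)(p_n(s))$ is $O_P(1)$, uniformly over $a\in\mathcal A_n$ and the support of $K$. Proposition 5.1(ii), (7) and (2) give, uniformly in such $a$ and $b$,
$$
S_n(f_{a,b})=\zeta_n-\frac{\sqrt k}{m\sigma}\Bigl\{b-\beta-\epsilon_n\int s^rK(s)\,ds\Bigr\}+o_P(1).
$$
The sign pattern of $V$ makes $S_n(f_{a,b})$ nonincreasing in $b$. Hence
$$
\bar\beta-\beta=\epsilon_n\int s^rK(s)\,ds+\frac{m\sigma}{\sqrt k}\bigl\{\zeta_n-\Phi^{-1}(\alpha-\alpha_0)\|K\|+o_P(1)\bigr\}.
$$
Also $c(p^*)-\underline c_n^K=(\bar\beta-\beta)\ell_n+O_P(k^{-1/2})$. By (8),
$$
\frac{\mathrm{ex}(\underline c_n^K;P)}{\epsilon_n\ell_n}\to\int s^rK(s)\,ds+\omega\|K\|\,\frac{\Phi^{-1}(\gamma)-\Phi^{-1}(\alpha-\alpha_0)}d .
$$

As $x\downarrow0$, the kernels proportional to $(1-s^r-x/s)_+$ converge in $L^2$ to $K^*(s)=(1+r)(1-s^r)/r$. For this function, $\int s^rK^*=1/(1+2r)$ and $\omega\|K^*\|=2r/(1+2r)$. These two numbers sum to one, so it suffices to take $x$ and $\alpha_0$ small. ∎

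**Proof of Corollary 5.4.** Replacing innovations by residuals changes every $\operatorname{arsinh}Z_{ij}$ by $o_P(k^{-1/2})$, uniformly. The same is then true of every $Y_i$, every $\log U_i$, and every order statistic of the $\log U_i$. So (6) holds for a larger $\eta_n=o(k^{-1/2})$, with $y-\eta_n$ on the left and $y+\eta_n$ on the right. The expansion of $N_n(s,h)$ is uniform in $h$, so Proposition 5.1(ii) is unchanged. The other two results were deduced from it. ∎

### D. Proof of the sharp lower bound, Theorem 5.3(iii)

We construct a law in $\mathcal M_\rho^\uparrow$ that has a steeper curve than $P$ and is hard to distinguish from it. The efficient perturbation reweights $P$ by a function of the pivot. That also moves the margin of $X$, and with it the stress events. We repair the margin at moderate levels by adding mass, and we correct the curve at deeper levels by a transport that preserves the pivot.

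Fix $\theta,\tau\in(0,1)$, and put
$$
\epsilon=\theta\epsilon_n,\qquad\bar\epsilon=\epsilon\log(e/\tau),\qquad u_0=p_n(\tau).
$$
All statements are for large $n$. Implied constants do not depend on $\tau$ unless we write $O_\tau$. We construct laws for $(U,Y)$ and set $X=F_X^\leftarrow(U)$.

**Step 1: smoothness.** Let $\Lambda(x,y)=\log F(e^x,y)$, and let $\psi$ be the density in (D). The derivatives of $\psi$ up to order two are bounded by a multiple of $\psi$. The function $F(e^x,y)$ and its two first partial derivatives are integrals of translates of $\psi$, so each has the same property. Hence $\Lambda$ has bounded derivatives of orders one to three. In particular,
$$
\partial_uF(u,y)\lesssim F(u,y)/u. \tag{9}
$$

By (S), $\partial_y\Lambda(\log p,c(p))\to1/\sigma$. So for small $p$, we have $\partial_y\Lambda\ge1/(2\sigma)$ in a strip of fixed width around the curve. By the implicit function theorem, $c(e^x)$ has bounded first and second derivatives as $x\to-\infty$.

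**Step 2: the alternative curve.** Let $H(s)=-m^{-1}\int_s^1(1-x^r)\,dx/x$ for $s\le1$, and $H(s)=0$ for $s>1$. Define $f$ by
$$
f(p_n(s))=c(p_n(s))+\epsilon H(s).
$$
Then $f$ is nondecreasing, and $c(p^*)-f(p^*)=\epsilon\{\ell_n+O(1)\}$. Moreover,
$$
pf'(p)-(\beta+\epsilon)=\{pc'(p)-\beta\}-\theta(M+\mu)\min(p,p_n)^\rho .
$$
The right side is at most $Mp^\rho$. It is also at least $-Mp^\rho$. For $p$ below a fixed threshold, this follows from the first part of (2), since $\mu-\theta(M+\mu)>-M$. Above the threshold, it follows from the second part of (2) and $p_n\to0$. Thus every law with curve $f$ belongs to $\mathcal M_\rho^\uparrow$.

**Step 3: reweighting.** Define $T_f$ as in Proposition 2.2(a), with $f$ in place of $c$. Its distribution function under $P$ is $t_f(p)=F(p,f(p))$. We have
$$
t_f(p_n(s))=\frac{ks}n\,e^{\epsilon H(s)g_n(s)},\qquad
g_n(s)=\int_0^1\partial_y\Lambda\bigl(\log p_n(s),\ c(p_n(s))+x\epsilon H(s)\bigr)\,dx .
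$$
By Step 1, $g_n\to1/\sigma$ uniformly on $[\tau,1]$, and $g_n''$ is bounded there. Hence $g_n'\to0$ uniformly.

Let $\mathcal R=\{U\le u_0,\ Y\le f(u_0)\}=\{T_f\le u_0\}$, and define the weight
$$
w=\begin{cases}
w_0:=t(u_0)/t_f(u_0)&\text{on }\mathcal R,\\
t'(T_f)/t_f'(T_f)&\text{on }\{u_0<T_f\le p_n\},\\
1&\text{elsewhere.}
\end{cases}
$$
Since $t_f=t$ on $[p_n,\bar p]$, the measure $wP$ is a probability. It gives mass $t(p)$ to $\{U\le p,\ Y\le f(p)\}$ for every $p\in[u_0,\bar p]$.

The ratio $(1-w)/\epsilon$ converges to $H(\tau)/\sigma$ on $\mathcal R$. At $T_f=p_n(s)$, it converges to $\{sH(s)\}'/\sigma$, uniformly in $s\in(\tau,1]$. So $|w-1|\lesssim\bar\epsilon$. By (8), $k\epsilon^2$ is constant, and
$$
nE_P(w-1)^2\to\frac{k\epsilon^2}{\sigma^2}\Bigl[\tau H(\tau)^2+\int_\tau^1\{(sH)'\}^2ds\Bigr]
=\frac{k\epsilon^2}{\sigma^2}\int_\tau^1(sH')^2ds=:d_\tau^2\le\theta^2d^2 .
$$
The equality uses $\{(sH)'\}^2=(sH')^2+(sH^2)'$. The inequality uses $sH'=(1-s^r)/m$ and (8).

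**Step 4: restoring the margin above $u_0$.** Let $D(u)=E_P[(w-1)\mathbf 1\{U\le u\}]$. The weight differs from one only on $\{U\le p_n,\ Y\le c(p_n)\}$. So $D(p_n)=0$ and $|D|\lesssim\bar\epsilon\,t(p_n)$. By (9), also $|D'(u)|\lesssim\bar\epsilon\min\{1,t(p_n)/u\}$.

Let $D_1$ be the continuous function that equals $D$ on $[u_0,p_n]$, vanishes outside $[u_0/2,p_n]$, and is linear on $[u_0/2,u_0]$. Then $D_1'=O_\tau(\epsilon\,q(p_n))$. Let $\nu$ be the law of $Y$ given $U=p_n$ and $Y>c(p_n)$, and set
$$
Q_1=wP-D_1'(u)\,du\ \nu(dy).
$$

By (9), $P(Y\le c(p_n)\mid U=p_n)\to0$. By (D), the density of $\nu$ is then $O_\tau(1)$ times that of $Y$ given $U=u$, for $u\in[u_0/2,p_n]$. The subtracted term thus has $P$-density $O_\tau(\epsilon\,q(p_n))$, on a set of probability at most $p_n$ where $w=1$. Its total mass is zero, so $Q_1$ is a probability. Writing $dQ_1/dP=1+\chi$, we obtain
$$
\|\chi\|_\infty\to0,\qquad nE_P\chi^2=nE_P(w-1)^2+O_\tau\bigl(k\epsilon^2q(p_n)\bigr)\to d_\tau^2. \tag{10}
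$$

The subtracted term gives no mass to any set $\{U\le p,\ Y\le f(p)\}$. For $p\le p_n$, this is because $\nu$ lives above $c(p_n)$. For $p>p_n$, it is because $\int D_1'=0$.

Under $Q_1$, the variable $U$ has distribution function $G(u)=u+D(u)-D_1(u)$. This satisfies $|G'-1|\lesssim\bar\epsilon$, and $G(u)=u$ for $u\ge u_0$. Since $Q_1$ has a positive density on $\{U\le\bar p\}$, its curve equals $f$ on $[u_0,\bar p]$.

**Step 5: transport below $u_0$.** For $u\le u_0$, define $c_1(u)$ by $w_0F(u,c_1(u))=t(G(u))$. Then $c_1(u_0)=f(u_0)$, and
$$
\Lambda(\log u,c_1(u))-\Lambda(\log u,c(u))=m\log\{G(u)/u\}-\log w_0 .
$$
The right side and its derivative in $\log u$ are $O(\bar\epsilon)$. By Step 1 and implicit differentiation, $c_1-c=O(\bar\epsilon)$ and
$$
u\,c_1'(u)=u\,c'(u)+O(\bar\epsilon)=\beta+O(\bar\epsilon).
$$
So $c_1$ increases from $-\infty$ to $f(u_0)$. On $\mathcal R$, where $Q_1=w_0P$, let $T_1=\max\{U,c_1^{-1}(Y)\}$. Then
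$$
Q_1(\mathcal R\cap\{T_1\le u\})=t(G(u))\le2t(u). \tag{11}
$$

Put $h(u)=f(G(u))-c_1(u)$. Since $pf'(p)=\beta+O(\epsilon)$ for $p\le p_n$, we have
$$
h(u_0)=0,\qquad|u\,h'(u)|\lesssim\bar\epsilon,\qquad|h(u)|\lesssim\bar\epsilon\log(u_0/u).
$$
Let $Q$ be the image of $Q_1$ under the map that replaces $Y$ by $Y+h(T_1)$ on $\mathcal R$ and is the identity elsewhere.

For fixed $U=u\le u_0$, this map is an increasing bijection of $(-\infty,f(u_0)]$, with derivative $1+O(\bar\epsilon)$. It sends $c_1(u')$ to $f(G(u'))$ for every $u'\in[u,u_0]$. By (11),
$$
Q\{U\le u',\ Y\le f(G(u'))\}=t(G(u'))\qquad\text{for }u'\le u_0 .
$$
The margin $G$ is unchanged, and so is the mass of every rectangle containing $\mathcal R$. As $Q$ has a positive density on $\{U\le\bar p\}$, its curve is exactly $f$ on all of $(0,\bar p]$. Hence $Q\in\mathcal M_\rho^\uparrow$.

By the change of variables formula and (D), at the image of a point of $\mathcal R$,
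$$
|\log(dQ/dQ_1)|\lesssim\bar\epsilon\,\{1+\log(u_0/T_1)\}.
$$
By (11), $\log(u_0/T_1)$ has an exponential tail on $\mathcal R$, and $\bar\epsilon\to0$. Therefore
$$
n\int\bigl(\sqrt{dQ}-\sqrt{dQ_1}\bigr)^2=n\,E_Q\bigl(1-\sqrt{dQ_1/dQ}\bigr)^2\lesssim n\,t(u_0)\,\bar\epsilon^{\,2}\lesssim\tau\log^2(e/\tau).
$$
The total variation distance between $Q^n$ and $Q_1^n$ is thus at most a number $\eta_\tau$ that tends to $0$ with $\tau$.

**Step 6: testing.** Let $E_n=\{\underline c_n>f(p^*)\}$. Honesty gives $Q^n(E_n)\le\alpha+o(1)$, and so $Q_1^n(E_n)\le\alpha+\eta_\tau+o(1)$.

By (10) and the Lindeberg theorem, $\log(dQ_1^n/dP^n)$ converges in law under $P^n$ to $N(-d_\tau^2/2,\ d_\tau^2)$. The Neyman–Pearson lemma and $d_\tau\le\theta d$ give
$$
\limsup_nP^n(E_n)\le\Phi\bigl(\Phi^{-1}(\alpha+\eta_\tau)+\theta d\bigr).
$$
For small $\tau$, the right side is less than $\Phi(\Phi^{-1}(\alpha)+d)=\gamma$. Hence, for large $n$,
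$$
\mathrm{ex}(\underline c_n;P)\ge c(p^*)-f(p^*)=\theta\epsilon_n\{\ell_n+O(1)\}.
$$
Letting $\theta\uparrow1$ completes the proof. ∎
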